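\documentclass[12pt,a4paper]{article}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\title{Block Tariffs and Competitive Entry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Must a market that is safe from entry price its units as a limit order book does? When privately informed customers can trade with several suppliers, the Jaynes--Hellwig--Glosten allocation is known to be the only budget-feasible outcome of a convex entry-proof tariff. We determine what happens when the tariff may have any shape. The allocation remains unique for all single-crossing preferences if and only if each type's cost is at least the average cost of the upper tail that starts at the type just below her. Whenever this condition fails, there are quadratic preferences under which a continuum of other allocations is entry-proof. With four types an entry-proof tariff can earn a strictly positive profit, even against entrants who offer lotteries. Uniqueness returns, for all preferences and costs, if entrants can ration their sales and randomise between selling and buying. It also holds in the normal--quadratic model with a continuum of types.
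\end{abstract}

\section{Introduction}\label{sec:introduction}

Suppose a dealer faces one of three equally likely customers. The first needs 100 units and the second needs 101. Either can be served at a cost of 1 per unit. The third knows that the good is worth 4 per unit and wants a far larger quantity. A limit order book prices each unit at the average cost of those who buy it. It charges 2 for each of the first hundred units, 2.5 for the next, and 4 thereafter. No entrant can profitably undercut this schedule. Could any other schedule survive?

Consider a dealer who sells 100 units for 201, sells 101 units for 202, and charges 4 for each further unit. He also breaks even. The first customer now pays more than in the book, so an entrant might try to win her with a cheaper block of 100. The informed customer would take that block as well. The second customer would not, since she would have to buy another whole block to obtain her last unit. The entrant is left with two customers whose average cost is 2.5 per unit, and he loses money. Under a convex tariff this cannot happen, because an offer that attracts a small customer attracts every larger one.

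We study this question in the model of nonexclusive trade of Attar, Mariotti and Salani\'e (2021). A customer privately knows her type, which determines both her demand and the cost of serving her. She can combine a trade on the market tariff with a contract from an entrant. Those authors show that exactly one budget-feasible allocation is implemented by a convex entry-proof tariff. It is the allocation of Jaynes (1978), Hellwig (1988) and Glosten (1994), or JHG allocation. Convexity is natural for a collection of limit orders. It is restrictive if we want to know whether the book is the only institution that can withstand competition, since it excludes fixed fees, minimum sizes and quantity discounts.

Our first result identifies the cost distributions for which convexity can be dropped. The JHG allocation is the only entry-proof outcome for all preferences if and only if each type costs at least as much as the average of the upper tail starting one type below her (Theorem~\ref{thm:exact}). The condition always holds with two types. It can fail with three, and it fails with four or more equally likely types whose costs are equally spaced. When it fails, we construct quadratic preferences and a continuum of block tariffs that withstand every menu of contracts. These tariffs produce at least as much total surplus as the book, and usually more.

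Even the conclusion that entry eliminates profits depends on convexity. We exhibit a tariff for four types that earns a strictly positive profit and against which no menu of lotteries is profitable (Theorem~\ref{thm:profit}). An entrant cannot simply copy it at a discount. Two of the types would split their orders, and he would receive a worse share of the business than the incumbent has.

There are two ways of recovering the book without restricting the tariff. The first is to give the entrant two simple offers. One is a sale executed with a probability inversely proportional to its size. The other is a lottery between a sale and a purchase with zero expected quantity. Together they select the JHG allocation for all preferences and costs (Theorem~\ref{thm:quotes}). The second is to consider a regular continuum of types with quadratic preferences. A single small sale contract is then enough (Theorem~\ref{thm:continuum}). This covers normally distributed types, although the cost condition fails everywhere in that model.

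\subsection{Related literature}\label{subsec:literature}

The question goes back to Glosten (1994), who showed that a book with tail-expectation prices does not invite competition and asked whether it is inevitable. Jaynes (1978) and Hellwig (1988) obtained the same allocation in insurance markets where firms can share information about their customers. Hendren (2013) uses upper-tail costs to explain why some insurance markets are inactive. Biais, Martimort and Rochet (2000) study the book as a limit of competition among finitely many dealers, and Attar, Mariotti and Salani\'e (2019) examine the existence of equilibrium in such games with discrete types.

Two papers are particularly close. Attar, Mariotti and Salani\'e (2020) prove that with two types only one budget-feasible allocation is robust to side trading, with no convexity requirement. Attar, Mariotti and Salani\'e (2021) treat any finite number of types and convex tariffs. Their Online Appendix~F investigates how far convexity can be relaxed, and their 2022 survey reviews the subject. To our knowledge it has remained open whether convexity can be dispensed with in general. We claim no novelty for Lemma~\ref{lem:layers}, which is their accounting by layers. Nor do we claim it for the sufficiency half of Theorem~\ref{thm:exact}, which applies their two-type argument to each layer and may overlap with that appendix. Our contribution is the necessity half and the three other theorems.

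Two tools come from mechanism design. We bound an entrant's profit by adding weighted incentive constraints, as in the duality method of Cai, Devanur and Weinberg (2016). With a continuum of types we write profit as virtual surplus, following Mussa and Rosen (1978) and Myerson (1981).

Section~\ref{sec:environment} describes the model. Section~\ref{sec:exact} derives the condition on costs, and Section~\ref{sec:profit} constructs the profitable tariff. Sections~\ref{sec:quotes} and~\ref{sec:continuum} give the two uniqueness results. The appendix contains three supporting calculations.

\section{Environment and entry problem}\label{sec:environment}

A customer faces a market tariff and may also deal with an entrant. Neither seller can make his terms depend on her trade with the other.

\subsection{Customers and costs}\label{subsec:customers}

The customer has type $i\in\{1,\dots,I\}$ with probability $m_i>0$. If she obtains a total quantity $q\geq0$ for a total payment $t$, her utility is $u_i(q,t)$. We call a profile of preferences \emph{admissible} if each $u_i$ is continuous, strictly quasiconcave and strictly decreasing in $t$, attains a maximum along every ray of positive slope, and satisfies single crossing:
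\begin{equation}\label{eq:sc}
u_i(q,t)\leq u_i(q',t')\ \Longrightarrow\ u_j(q,t)<u_j(q',t')
\qquad\text{for } i<j \text{ and } q<q'.
\end{equation}
The leading example is the \emph{quadratic} profile
\begin{equation}\label{eq:quadratic}
u_i(q,t)=\theta_iq-\tfrac12q^2-t,\qquad \theta_1<\dots<\theta_I.
\end{equation}

A seller who supplies $(q,t)$ to type $i$ earns $t-c_iq$, where $c_i>0$. Write
\[
M_i=\sum_{j\geq i}m_j,\qquad \bar c_i=\frac1{M_i}\sum_{j\geq i}m_jc_j
\]
for the mass and the average cost of the upper tail starting at $i$. Adverse selection means that $\bar c_1\leq\dots\leq\bar c_I$. Since $\bar c_j$ is an average of $c_j$ and $\bar c_{j+1}$ for $j<I$, it follows that
\begin{equation}\label{eq:lower-costs}
c_j\leq\bar c_j\leq\bar c_i\qquad\text{for } j\leq i.
\end{equation}

\subsection{Tariffs and entry}\label{subsec:entry}

A tariff is a lower semicontinuous function $T$ on a compact set $D\subset\mathbb R_+$, with $0\in D$ and $T(0)=0$. It implements the allocation $(q_i,t_i)_{i=1}^I$ if $q_i$ maximises $u_i(q,T(q))$ on $D$ and $t_i=T(q_i)$. By \eqref{eq:sc} the quantities are then nondecreasing in $i$. The allocation is budget-feasible if
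\[
\Pi=\sum_im_i(t_i-c_iq_i)\geq0.
\]

An entrant offers a finite menu of contracts $(x,y)$, where $x\geq0$ is a quantity and $y$ a payment. The menu includes $(0,0)$. The customer chooses one contract and also buys some $b\in D$ on the market. The contract is therefore worth
\begin{equation}\label{eq:indirect}
V_i(x,y)=\max_{b\in D}u_i\bigl(b+x,\,T(b)+y\bigr)
\end{equation}
to type $i$. Let $U_i=V_i(0,0)$. A contract \emph{attracts} type $i$ if $V_i(x,y)>U_i$. When utility is quasilinear in the payment, we can write $V_i(x,y)-U_i=w_i(x)-y$, and we call $w_i(x)$ her willingness to pay.

\begin{definition}\label{def:entry-proof}
An offer is \emph{profitable} if the entrant's expected profit is positive under every best response of the customer. A tariff is \emph{entry-proof} if no menu is profitable.
\end{definition}

The treatment of ties plays no part in our counterexamples. In each of them the entrant's profit is nonpositive under every best response.

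\subsection{The limit order book}\label{subsec:book}

The JHG allocation is defined recursively from $(q_0,t_0)=(0,0)$. Type $i$ starts from $(q_{i-1},t_{i-1})$ and adds her preferred nonnegative quantity at the unit price $\bar c_i$. The JHG tariff is defined on $[0,q_I]$ and has slope $\bar c_i$ on $[q_{i-1},q_i]$. Attar, Mariotti and Salani\'e (2021) show that this convex tariff implements the JHG allocation and is entry-proof. The next lemma tells us what must be proved to exclude other allocations.

\begin{lemma}\label{lem:layers}
Suppose a tariff implements a budget-feasible allocation and, for every $i$ and $x\geq0$,
\begin{equation}\label{eq:top-up}
u_i(q_{i-1}+x,\,t_{i-1}+\bar c_ix)\leq u_i(q_i,t_i).
\end{equation}
Then it is the JHG allocation.
\end{lemma}

\begin{proof}
Summation by parts gives
\begin{equation}\label{eq:layers}
\Pi=\sum_iM_i\{t_i-t_{i-1}-\bar c_i(q_i-q_{i-1})\}.
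\end{equation}
Setting $x=q_i-q_{i-1}$ in \eqref{eq:top-up} shows that every term is nonpositive. As $\Pi\geq0$, every term is zero. Thus $(q_i,t_i)$ lies on the ray of slope $\bar c_i$ from $(q_{i-1},t_{i-1})$. By \eqref{eq:top-up} it is type $i$'s best point on that ray.
\end{proof}

\section{When convexity can be dropped}\label{sec:exact}

If \eqref{eq:top-up} fails, an entrant can attract type $i$ at a price above $\bar c_i$. He makes a profit if all higher types come too. When they need not, the outcome depends on whether any of them is cheap enough to be missed.

\subsection{An exact condition on costs}\label{subsec:condition}

\begin{theorem}\label{thm:exact}
Fix the probabilities and costs. The following statements are equivalent.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For every admissible profile, every budget-feasible allocation implemented by an entry-proof tariff is the JHG allocation.
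\item The same is true for every quadratic profile.
\item $\bar c_i\leq c_{i+1}$ for every $i<I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Proposition~\ref{prop:blocks} below shows that (ii) implies (iii). Assume (iii), and suppose that \eqref{eq:top-up} fails for some $i$ and $x$. For small $\varepsilon>0$ the contract $(x,\bar c_ix+\varepsilon)$ attracts type $i$. Types $j\leq i$ have $c_j\leq\bar c_i$ by \eqref{eq:lower-costs}, and types $j>i$ have $c_j\geq\bar c_{j-1}\geq\bar c_i$. Hence any set $A$ of accepting types, which must contain $i$, satisfies
\[
\sum_{j\in A}m_j(\bar c_i-c_j)\geq\sum_{j\geq i}m_j(\bar c_i-c_j)=0.
\]
The entrant earns at least $m_i\varepsilon$. An entry-proof tariff therefore satisfies \eqref{eq:top-up}, and Lemma~\ref{lem:layers} gives (i).
\end{proof}

With two types, (iii) restates adverse selection. With equally likely types and equally spaced increasing costs, it holds if and only if $I\leq3$. It requires the next type to be at least as costly as the whole tail, which is demanding when neighbouring types are alike.

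\subsection{A tariff with two blocks}\label{subsec:blocks}

Suppose that $c_{k+1}<\bar c_k$. Since $c_I=\bar c_I\geq\bar c_k$, we have $k+2\leq I$. Types $k$ and $k+1$ will play the parts of the first two customers in the introduction.

Let $K$ be a large number. For $l<k$ set $q_l=0$ and choose increasing values $\theta_l$ in $(0,\min_jc_j)$. For the other types set
\begin{equation}\label{eq:block-types}
\begin{aligned}
q_k&=K, & \theta_k&=q_k+c_k,\\
q_{k+1}&=K+1, & \theta_{k+1}&=q_{k+1}+\bar c_{k+1},\\
q_j&=q_{j-1}+2\theta_{j-1}, & \theta_j&=q_j+\bar c_j\qquad(j\geq k+2).
\end{aligned}
\end{equation}
These values define a quadratic profile. Given $\eta\in(0,1/2)$, put $\varepsilon=\eta M_{k+1}/M_k<\eta$. The tariff $T_\eta$ has domain $\{0,K\}\cup[K+1,q_I]$, with
\begin{equation}\label{eq:block-tariff}
T_\eta(K)=\bar c_kK+\varepsilon,\qquad
T_\eta(K+1)=T_\eta(K)+\bar c_{k+1}-\eta,
\end{equation}
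and slope $\bar c_j$ on $[q_{j-1},q_j]$ for $j\geq k+2$. Write $t_i=T_\eta(q_i)$. The fee $\varepsilon$ pays for the rebate $\eta$, so \eqref{eq:layers} gives $\Pi=0$. Because of the fee, this is not the JHG allocation.

Let $G_i(b,x)=u_i(b+x,T_\eta(b))-u_i(q_i,t_i)$. If type $i$ accepts $(x,y)$ and buys $b$ on the market, then $y\leq G_i(b,x)$. For $i\geq k$ and any price $p$, expanding the square gives
\begin{equation}\label{eq:gain}
G_i(b,x)-px=(t_i-pq_i)-\{T_\eta(b)-pb\}+(\theta_i-q_i-p)z-\tfrac12z^2,
\end{equation}
where $z=b+x-q_i$. The last two terms sum to at most $(\theta_i-q_i-p)^2/2$.

\begin{lemma}\label{lem:block-properties}
For $K$ large enough and every $\eta\in(0,1/2)$, the tariff $T_\eta$ implements $(q_i,t_i)_{i=1}^I$. Moreover:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $w_i(x)\leq\theta_ix-x^2/2$ for every $i$;
\item $w_j(x)\leq\bar c_jx$ for $j\geq k+1$, with equality if $j\geq k+2$ and $x\leq2\theta_{j-1}$;
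\item $G_k(b,x)\leq c_kx$ for every $b>0$ in the domain.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $T_\eta(b)-\bar c_{k+1}b$ is minimised at $K+1$. It is nondecreasing beyond that point, its value at $K$ is higher by $\eta$, and its value at $K+1$ is $(\bar c_k-\bar c_{k+1})K+\varepsilon-\eta<0$. Since the later slopes are nondecreasing, $T_\eta(b)-\bar c_jb$ is minimised at $q_j$ for each $j\geq k+1$. Taking $p=\bar c_j$ in \eqref{eq:gain} gives $G_j(b,x)\leq\bar c_jx$. At $x=0$ this shows that $q_j$ is optimal, and in general it gives the inequality in (ii). The choice $b=q_j-x$ gives the equality.

For type $k$, take $p=c_k$. At $b=K$ the right side of \eqref{eq:gain} is $-z^2/2$. At $b\geq K+1$ we have $z\geq1$ and $T_\eta(b)-c_kb\geq t_k-c_kK-\eta$, so it is at most $\eta-1/2<0$. This proves (iii). Type $k$ also prefers $K$ to no trade when $K$ is large, because $u_k(q_k,t_k)=K^2/2-(\bar c_k-c_k)K-\varepsilon$. Types below $k$ buy nothing when $K$ is large. Finally, $G_i(b,x)=G_i(b,0)+(\theta_i-b)x-x^2/2$, which gives (i).
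\end{proof}

The types above $k+1$ have large demands and are costly to an entrant. The next lemma says that he cannot do better with them than if they all accepted a contract meant for a smaller customer.

\begin{lemma}\label{lem:top}
Fix a menu and a best response, and let $P$ be the entrant's expected profit from the types $j\geq k+2$. Then
\[
P\leq M_{k+2}(y-\bar c_{k+2}x)
\]
for every contract $(x,y)$ in the menu with $x\leq2\theta_{k+1}$. In particular, $P\leq0$.
\end{lemma}

Section~\ref{app:top} proves this by induction from the highest type. We can now consider an arbitrary menu.

\begin{proposition}\label{prop:blocks}
Suppose $c_{k+1}<\bar c_k$. For $K$ large enough, every tariff $T_\eta$ with $\eta\in(0,1/2)$ is entry-proof. These tariffs implement a continuum of budget-balanced allocations, none of which is the JHG allocation.
\end{proposition}

\begin{proof}
Fix a menu and a best response. Type $i$ takes $(x_i,y_i)$ from the entrant and $b_i$ from the market. Let $Y_i=y_i-c_ix_i$. By Lemma~\ref{lem:block-properties}(i), $Y_l\leq0$ for $l<k$. It remains to show that
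\[
S=m_kY_k+m_{k+1}Y_{k+1}+P\leq0.
\]
The same part of the lemma shows that $Y_i>0$ implies $x_i<2\theta_i$. Lemma~\ref{lem:top} therefore applies to the contract of type $k$ or $k+1$ whenever that contract earns a profit.

Suppose first that $Y_k\leq0$. If $Y_{k+1}\leq0$ there is nothing to prove. If $Y_{k+1}>0$, Lemma~\ref{lem:top} gives
\begin{equation}\label{eq:upper-pool}
m_{k+1}Y_{k+1}+P\leq M_{k+1}(y_{k+1}-\bar c_{k+1}x_{k+1}),
\end{equation}
and the right side is nonpositive by Lemma~\ref{lem:block-properties}(ii).

Now suppose that $Y_k>0$. Then $b_k=0$ by Lemma~\ref{lem:block-properties}(iii), and \eqref{eq:gain} gives $Y_k\leq t_k-c_kK$. There are two cases.

If $Y_{k+1}>0$ and $b_{k+1}=0$, combine \eqref{eq:upper-pool} with \eqref{eq:gain} at $p=\bar c_{k+1}$. This yields
\[
S\leq m_k(t_k-c_kK)+M_{k+1}(t_{k+1}-\bar c_{k+1}q_{k+1})
=M_k\varepsilon-M_{k+1}\eta=0.
\]

Otherwise $Y_{k+1}\leq0$ or $b_{k+1}\geq K$. Put $d=\bar c_{k+1}-c_{k+1}>0$. In either event $Y_{k+1}\leq d+d^2/2$, using \eqref{eq:gain} at $p=c_{k+1}$ in the second. Let
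\[
\hat c=\frac{m_kc_k+M_{k+2}\bar c_{k+2}}{m_k+M_{k+2}}
\]
be the average cost of the tail from $k$ with type $k+1$ removed. The hypothesis $c_{k+1}<\bar c_k$ says that $\hat c>\bar c_k$. Applying Lemma~\ref{lem:top} to $(x_k,y_k)$, and then \eqref{eq:gain} at $p=\hat c$, we obtain
\[
S\leq(m_k+M_{k+2})\Bigl\{\tfrac12+\tfrac12(\hat c-c_k)^2-(\hat c-\bar c_k)K\Bigr\}
+m_{k+1}\bigl(d+\tfrac12d^2\bigr).
\]
This is negative for all large $K$, whatever the menu and the value of $\eta$.
\end{proof}

The two cases correspond to two ways of entering. The entrant can try to replace the market for both blocks, in which case he at best breaks even as the incumbent does. Or he can replace only the first block. He then sells it to a pool that lacks the cheap type $k+1$, and the most he can earn from that type is the margin on about one unit.

\subsection{Who gains from the blocks?}\label{subsec:welfare}

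\begin{corollary}\label{cor:welfare}
In the economy of Proposition~\ref{prop:blocks}, every type above $k$ strictly prefers $T_\eta$ to the JHG tariff. Total surplus under $T_\eta$ exceeds its JHG level by $m_k(\bar c_k-c_k)^2/2$.
\end{corollary}

\begin{proof}
In the JHG allocation type $k$ buys $K-(\bar c_k-c_k)$, and every other type buys the quantity she buys under $T_\eta$. Since $K$ is the efficient quantity for type $k$, the surplus comparison follows. Each type above $k$ pays less under $T_\eta$ by $(\bar c_{k+1}-\bar c_k)(\bar c_k-c_k)+\eta-\varepsilon>0$.
\end{proof}

The book charges type $k$ a marginal price that reflects the cost of the types above her. A block collects her contribution without distorting her quantity. She is worse off, so the corollary gives a gain in total surplus and not a Pareto improvement.

\section{Profits without entry}\label{sec:profit}

The block tariffs break even, and we have tested them only against sure contracts. A market might be expected at least to lose its profits to a more inventive entrant. We now let him offer a finite menu of lotteries over contracts. The customer chooses a lottery, observes its outcome, and then trades on the market. She maximises the expectation of $u_i$.

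\begin{theorem}\label{thm:profit}
There is an economy with four types, strictly increasing costs and admissible quasilinear preferences in which a nondecreasing tariff earns a strictly positive profit and no menu of lotteries is profitable.
\end{theorem}

\begin{proof}
Take the following probabilities, costs and demands.
\begin{center}
\begin{tabular}{@{}lrrrr@{}}
\toprule
Type & 1 & 2 & 3 & 4\\
\midrule
$200\,m_i$ & 180 & 9 & 10 & 1\\
$c_i$ & 90 & 99 & 100 & 209\\
$q_i$ & 18 & 36 & 37 & 74\\
\bottomrule
\end{tabular}
\end{center}
Let $u_i(q,t)=300\min\{q,q_i\}+i(1-e^{-q/i})-q-t$. Marginal utility is strictly decreasing in $q$ and strictly increasing in $i$ for $q>0$, so the profile is admissible. It exceeds 299 below $q_i$ and lies in $(-1,0)$ above $q_i$. The tariff is continuous on $[0,74]$ with the following slopes.
\begin{center}
\begin{tabular}{@{}lccccc@{}}
\toprule
Quantities & $[0,17]$ & $[17,18]$ & $[18,36]$ & $[36,37]$ & $[37,74]$\\
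\midrule
Marginal price & 92 & 81 & 110 & 0 & 209\\
\bottomrule
\end{tabular}
\end{center}
Each type buys $q_i$, and the payments are $1645$, $3625$, $3625$ and $11358$. Hence
\[
200\,\Pi=180\cdot25+9\cdot61-10\cdot75-4108=191>0.
\]

Section~\ref{app:table} verifies that, for every $x\geq0$,
\begin{equation}\label{eq:certificate}
\begin{aligned}
w_4(x)&\leq209x, & 10w_2(x)-w_4(x)&\leq891x,\\
2w_3(x)-w_2(x)&\leq100x, & 10w_1(x)-w_3(x)&\leq810x.
\end{aligned}
\end{equation}
Fix a menu and a best response. Let $\E_i$ denote expectation under the lottery chosen by type $i$, and let $R_i=\E_i[w_i(x)-y]$ be her rent. Participation and incentive compatibility imply
\begin{align*}
R_1&\geq0, & R_3-R_1&\geq\E_1[w_3-w_1],\\
R_2-R_3&\geq\E_3[w_2-w_3], & R_4-R_2&\geq\E_2[w_4-w_2].
\end{align*}
Multiply these by 200, 20, 10 and 1, respectively. The left sides add up to $200\sum_im_iR_i$. The entrant's profit is $\sum_im_i(\E_i[w_i-c_ix]-R_i)$, so 200 times his profit is at most
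\begin{multline*}
20\,\E_1[10w_1-w_3-810x]+10\,\E_3[2w_3-w_2-100x]\\
+\E_2[10w_2-w_4-891x]+\E_4[w_4-209x].
\end{multline*}
Every term is nonpositive by \eqref{eq:certificate}.
\end{proof}

Why does copying the tariff fail? Suppose the entrant offers the four trades that the market makes. Types 2 and 3 now buy 18 units from him and the rest on the market, obtaining the cheap first layer twice. Type 4 buys 37 units from him and another 37 on the market. The entrant keeps the whole loss on type 4 and no longer sells the profitable second layer to types 2 and 3.

The proof uses the incentive constraints in the order $4,2,3,1$. The free unit makes type 2 more eager than type 3 to accept a small contract, although type 3 has the larger demand. A convex tariff cannot reverse the order of two types in this way.

\section{Rationing and two-sided quotes}\label{sec:quotes}

In the last example type 2 would pay up to 110 for one unit. She would also sell one unit at any positive price, since she can replace it for nothing. An entrant who can both buy and sell should be able to exploit this gap. His difficulty is that each side of the trade may draw the wrong customers. A lottery removes that difficulty.

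Allow contracts with $x<0$, under which the entrant buys. The maximum in \eqref{eq:indirect} is then taken over $b\geq-x$, and it is $-\infty$ if there is no such $b$. The timing of lotteries is as in Section~\ref{sec:profit}.

\begin{definition}\label{def:offers}
A \emph{two-sided quote} is a lottery over one sale and one purchase with zero expected quantity. A \emph{rationed offer} consists of a unit price $p$, a number $\kappa>0$ and a finite set of sizes $x\geq\kappa$. A customer who requests $x$ receives $(x,px)$ with probability $\kappa/x$ and $(0,0)$ otherwise. The customer may decline either offer.
\end{definition}

The profit on an accepted quote is its expected payment, whatever the customer's cost. The profit on an accepted rationed offer is $\kappa(p-c_i)$, whatever size she requests.

\begin{theorem}\label{thm:quotes}
Fix any admissible preferences and any costs satisfying adverse selection.
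\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If a tariff implements a budget-feasible allocation and neither a two-sided quote nor a rationed offer is profitable, the allocation is the JHG allocation.
\item If each $u_i$ is concave, neither kind of offer is profitable against the JHG tariff.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), we first show that no type is attracted both by a sale $(x,px)$ and by a purchase $(-z,-p'z)$ with $x,z>0$ and $p'<p$. If she were, the entrant could offer the sale with probability $z/(x+z)$ and the purchase otherwise. She would accept, since both outcomes improve on $U_i$. The expected quantity is zero and the expected payment is $(p-p')xz/(x+z)>0$. The quote would be profitable.

Next suppose that a sale $(x,px)$ attracts type $i$, and let $j>i$. We claim that at every unit price below $p$ some sale attracts type $j$. Let $b$ be type $i$'s accompanying market purchase, and put $Q=b+x$ and $t=T(b)+px$. Then $u_i(Q,t)>U_i\geq u_i(q_j,t_j)$. If $Q\geq q_j$, single crossing or monotonicity in the payment gives $u_j(Q,t)>U_j$, and the same sale attracts type $j$. If $Q<q_j$, type $i$ could also reach $(Q,t)$ by buying $q_j$ on the market and selling $q_j-Q$ at the unit price $p'=(t_j-t)/(q_j-Q)$. The first step gives $p'\geq p$, and so
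\[
t_j-T(b)\geq p(q_j-b).
\]
Type $j$ therefore gains from buying $q_j-b>0$ at any unit price below $p$ and adding $b$ on the market. This proves the claim.

Suppose now that \eqref{eq:top-up} fails for some $i$ and $x$. Then $x>0$, and by continuity a sale at a unit price above $\bar c_i$ attracts type $i$. By the claim there is a price $p>\bar c_i$ such that each $j\geq i$ is attracted by a sale $(x_j,px_j)$. Make the rationed offer with these sizes and $\kappa=\min_jx_j$. All types $j\geq i$ accept it and together yield $\kappa M_i(p-\bar c_i)>0$. Any lower type who accepts adds to the profit, by \eqref{eq:lower-costs}. This is a contradiction, and Lemma~\ref{lem:layers} completes the proof of (i).

For (ii), let $T$ be the JHG tariff. It is convex, so $V_i$ is concave. A quote with expected payment $\bar y>0$ is worth at most $V_i(0,\bar y)<U_i$ and is declined. Other quotes earn no profit.

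For a rationed offer, let indifferent types decline. If nobody accepts, the profit is zero. Otherwise let $i$ be the lowest type attracted by one of its contracts, say $(x,px)$. Define $b$ and $Q$ as before, and take $j>i$. If $Q\geq q_j$, the contract attracts type $j$ as above. If $Q<q_j$, then $Q$ is available on the market, and type $i$'s gain implies $px<T(Q)-T(b)$. By convexity $px<T(q_j)-T(q_j-x)$, so the contract again attracts type $j$. The sure contract $(x,px)$ thus attracts every $j\geq i$. Since $T$ is entry-proof, \eqref{eq:lower-costs} forces $p\leq\bar c_i$. The rationed offer earns $\kappa M_i(p-\bar c_i)\leq0$.
\end{proof}

The two offers have different tasks. The quote restores the order of the types, so that a higher type will always pay at least as much per unit for a sale of some size. Rationing then lets each type choose her own size without affecting the composition of the entrant's sales. Theorem~\ref{thm:profit} shows that the entrant's ability to buy cannot be omitted, however rich his lotteries over sales may be.

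\section{A continuum of types}\label{sec:continuum}

The block tariffs rely on wide gaps between the demands of different types. Models of securities markets more often assume a smooth distribution. There the cost condition of Theorem~\ref{thm:exact} always fails, since a type slightly above $\theta$ costs less than the tail above $\theta$. We show that the book can nevertheless be the only outcome, with an entrant who offers one sure contract.

\subsection{A regularity condition}\label{subsec:regularity}

Let the type $\theta$ have distribution $F$ with a positive continuous density $f$ on an interval $(\theta_0,\theta_1)$, possibly unbounded. Utility is $\theta q-q^2/2-t$ and the unit cost $c(\theta)$ is continuous. Both $\theta$ and $c(\theta)$ have finite second moments. Write
\[
\bar c(\theta)=\E[c(\tilde\theta)\mid\tilde\theta\geq\theta],\qquad
h(\theta)=\frac{1-F(\theta)}{f(\theta)},
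\]
so that $c=\bar c-h\bar c'$. Assume that $\bar c$ is twice continuously differentiable, that $0<\bar c'<1$, and that $\bar c(\theta^*)=\theta^*$ for some type $\theta^*$. In the JHG allocation type $\theta$ buys
\[
q^*(\theta)=\max\{\theta-\bar c(\theta),0\}
\]
and obtains the rent $\int_{\theta_0}^\theta q^*$. Our condition limits the convexity of $\bar c$ among the types who trade:
\begin{equation}\label{eq:regular}
h(\theta)\,\bar c''(z)<\bar c'(z)\qquad\text{for all }\theta,z\in[\theta^*,\theta_1).
\end{equation}
A tariff may now have an unbounded domain. We consider allocations with $\E[q^2]<\infty$ and $\E|t|<\infty$.

\begin{theorem}\label{thm:continuum}
Assume \eqref{eq:regular}. If a tariff implements a budget-feasible allocation and no single contract is profitable against it, the allocation coincides with the JHG allocation for almost every type.
\end{theorem}

\begin{proof}
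For every real $\theta<\theta_1$ let $U(\theta)=\sup_b\{\theta b-b^2/2-T(b)\}$. This function is convex, nondecreasing and nonnegative, and $U'=q$ for almost every type. Let $\tau(\theta)=\theta-q(\theta)$ be the customer's marginal valuation, and let $\tau^*=\theta-q^*=\min\{\theta,\bar c(\theta)\}$.

We begin with the entry condition. Type $\theta$'s willingness to pay for $x$ is
\[
w_\theta(x)=\theta x-\tfrac12x^2+U(\theta-x)-U(\theta),
\]
so $w_\theta(x)/x\to\tau(\theta)$ almost everywhere as $x\downarrow0$. If $p$ is not an atom of $\tau$, the indicator that $(x,px)$ is accepted converges almost everywhere to $\ind\{\tau>p\}$. Dominated convergence then gives
\begin{equation}\label{eq:small-entry}
\E\bigl[(c-p)\ind\{\tau>p\}\bigr]\geq0\qquad\text{for almost every }p.
\end{equation}

Next we compute profit. Let $U_0=\lim_{\theta\downarrow\theta_0}U(\theta)\geq0$ and $\varphi=c+h$. Since $\E U=U_0+\E[hq]$,
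\[
\Pi=J(q)-U_0,\qquad J(q)=\E\bigl[(\theta-\varphi)q-\tfrac12q^2\bigr].
\]
At $q^*$ the integrand times $f$ is the derivative of $-(1-F)(q^*)^2/2$, which vanishes at both ends. Thus $J(q^*)=0$. The integrand of $J(q)$ equals $\int_\tau^\theta(p-\varphi)\,dp$, and hence
\begin{equation}\label{eq:delta}
J(q)=\int\Delta(p)\,dp,\qquad
\Delta(p)=\E\bigl[(\varphi-p)(\ind\{\tau>p\}-\ind\{\tau^*>p\})\bigr].
\end{equation}
Fubini's theorem applies because $\theta$, $c$, $q$ and $q^*$ have finite second moments and $hq$ and $hq^*$ are integrable. We show that, for almost every $p$, $\Delta(p)\leq0$, with equality only if $\{\tau>p\}$ and $\{\tau^*>p\}$ agree up to a null set.

If $p<\theta^*$, then $\{\tau>p\}\subseteq\{\theta>p\}=\{\tau^*>p\}$. On the last set, $\varphi=\bar c+h(1-\bar c')>\tau^*>p$. The assertion follows. If $p\geq\sup\bar c$, then $c<p$ everywhere, so \eqref{eq:small-entry} makes $\{\tau>p\}$ null. The set $\{\tau^*>p\}$ is empty.

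In the remaining case $p=\bar c(s)$ for a type $s>\theta^*$, and $\{\tau^*>p\}=\{\theta>s\}$. By the definition of $\bar c$ we have $\E[(c-p)\ind\{\theta>s\}]=0$. Subtract this from \eqref{eq:small-entry}, multiply by $(1-\bar c'(s))/\bar c'(s)>0$, and add the result to $\Delta(p)$. This gives
\[
\Delta(p)\leq\E\bigl[L(\theta)(\ind\{\tau>p\}-\ind\{\theta>s\})\bigr],
\qquad
L(\theta)=h(\theta)+\frac{c(\theta)-\bar c(s)}{\bar c'(s)}.
\]
Both sets lie in $\{\theta>\theta^*\}$, because $\tau\leq\theta$ and $p>\theta^*$. Substituting $c=\bar c-h\bar c'$, we find
\[
\bar c'(s)L(\theta)=\int_s^\theta\{\bar c'(z)-h(\theta)\bar c''(z)\}\,dz.
\]
By \eqref{eq:regular}, $L(\theta)$ has the sign of $\theta-s$ for $\theta>\theta^*$. The integrand in the bound on $\Delta(p)$ is therefore negative wherever the two sets differ, except at $\theta=s$.

It follows that $0\leq\Pi=J(q)-U_0\leq0$. Hence $U_0=0$ and $\Delta=0$ almost everywhere, so $\tau=\tau^*$ for almost every type. Quantities and rents, and thus payments, are those of the JHG allocation.
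\end{proof}

A nonconvex tariff can change which types have a marginal valuation above a given price. This may raise virtual surplus. It also lowers the average cost of the customers an entrant would attract at that price, and the market must then cut prices to keep him out. Condition \eqref{eq:regular} ensures that the second effect is the larger.

\subsection{Normally distributed types}\label{subsec:normal}

Condition \eqref{eq:regular} holds whenever $\bar c$ is concave. This includes uniform and exponential types with affine costs. It also holds in the case most used in finance, where a customer with constant absolute risk aversion has a normal signal and a normal endowment with mean zero. Her type is then normal and the expected value of the asset is affine in it. We consider her purchases only.

\begin{corollary}\label{cor:normal}
Let $\theta$ be normal with mean $\mu$, and let $c(\theta)=\mu+\gamma(\theta-\mu)$ with $0<\gamma<1$. Every budget-feasible allocation implemented by an entry-proof tariff, of any shape, is the JHG allocation for almost every type.
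\end{corollary}

\begin{proof}
Section~\ref{app:normal} verifies the assumptions of Theorem~\ref{thm:continuum}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Does the threat of entry force a market to price like a limit order book? If entrants offer sure sales and preferences are unrestricted, it does so exactly when each type costs at least as much as the tail starting just below her. Otherwise a market can use blocks and discounts to keep a cheap customer away from an entrant's offers. Such a market can create more surplus than the book. In some economies it can also keep a profit.

The book is recovered when entrants can ration and take both sides of the trade, or when quadratic customers are drawn from a regular continuum. These results suggest that the case for tail-expectation pricing is stronger in securities markets than in markets where a few classes of customers buy a good that cannot be sold back.

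Some questions remain. We have not found the exact cost condition for uniqueness against lotteries over sales, and we do not claim that \eqref{eq:regular} is necessary. Entry-proofness also treats the market tariff as given. Whether a block tariff can arise in equilibrium among several strategic suppliers depends on how they compete, and would require a model of that competition.

\appendix
\section*{Appendix}
\setcounter{section}{0}
\renewcommand{\thesection}{A.\arabic{section}}

\section{The types with large demands}\label{app:top}

We prove Lemma~\ref{lem:top}. For $j\geq k+2$, let $(x_j,y_j)$ be type $j$'s contract and $R_j=w_j(x_j)-y_j$ her rent. Define
\[
\rho_j=\max\{\bar c_jx-y:\ (x,y)\text{ is in the menu and }x\leq2\theta_{j-1}\},
\qquad
P_j=\sum_{l\geq j}m_l(y_l-c_lx_l).
\]
The numbers $\rho_j$ are nondecreasing in $j$. Lemma~\ref{lem:block-properties}(ii) gives
\begin{equation}\label{eq:rent-bound}
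y_j-\bar c_jx_j\leq-R_j\leq-\rho_j.
\end{equation}
We claim that $P_j\leq-M_j\rho_j$. For $j=I$ this is \eqref{eq:rent-bound}. Suppose it holds for $j+1$.

If $x_j\leq2\theta_j$, then $-\rho_{j+1}\leq y_j-\bar c_{j+1}x_j$. Hence
\[
P_j\leq m_j(y_j-c_jx_j)+M_{j+1}(y_j-\bar c_{j+1}x_j)
=M_j(y_j-\bar c_jx_j)\leq-M_j\rho_j.
\]
If $x_j>2\theta_j$, then $w_j(x_j)<0$ by Lemma~\ref{lem:block-properties}(i), so $y_j\leq-R_j\leq-\rho_j$. Hence
\[
P_j\leq-m_j\rho_j-M_{j+1}\rho_{j+1}\leq-M_j\rho_j.
\]
The case $j=k+2$ of the claim is the lemma.

\section{Willingness to pay in the four-type economy}\label{app:table}

We verify \eqref{eq:certificate}. All marginal prices lie in $[0,209]$. A customer who receives $x$ from the entrant therefore buys $\max\{q_i-x,0\}$ on the market. It follows that
\[
w_i(x)=T(q_i)-T(q_i-x)\qquad\text{for }x\leq q_i,
\]
and that $w_i$ has slope in $(-1,0)$ beyond $q_i$. In particular $w_4(x)\leq209x$ everywhere, with equality on $[0,37]$, and $w_2(x)\leq110x$. This gives the first inequality, and the second on $[0,37]$.

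For the other two, let $\bar w_1$ equal $w_1$ up to 18 and be constant afterwards. Let $\underline w_2$ equal $w_2$ up to 36 and have slope $-1$ afterwards. Then $w_1\leq\bar w_1$ and $w_2\geq\underline w_2$. The functions $\bar w_1$, $\underline w_2$ and $w_3$ are affine between consecutive columns of the following table.
\begin{center}
\begin{tabular}{@{}lrrrrrrr@{}}
\toprule
$x$ & 0 & 1 & 18 & 19 & 20 & 36 & 37\\
\midrule
$\bar w_1$ & 0 & 81 & 1645 & 1645 & 1645 & 1645 & 1645\\
$\underline w_2$ & 0 & 110 & 1980 & 2061 & 2153 & 3625 & 3624\\
$w_3$ & 0 & 0 & 1870 & 1980 & 2061 & 3533 & 3625\\
\midrule
$100x-2w_3+\underline w_2$ & 0 & 210 & 40 & 1 & 31 & 159 & 74\\
$810x-10\bar w_1+w_3$ & 0 & 0 & 0 & 920 & 1811 & 16243 & 17145\\
\bottomrule
\end{tabular}
\end{center}
The last two rows are nonnegative, so both inequalities hold on $[0,37]$. Beyond 37 the slopes of $w_1$, $w_2$ and $w_3$ lie in $(-1,0)$, and the slope of $w_4$ exceeds $-1$. The left sides of the last three inequalities in \eqref{eq:certificate} then have slope at most one, while the right sides have slope at least 100. They therefore hold for every $x\geq0$.

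\section{The normal distribution}\label{app:normal}

Let $\sigma^2$ be the variance of $\theta$, put $v=(\theta-\mu)/\sigma$, and let $\lambda$ be the hazard rate of the standard normal distribution. We use the standard facts that $\lambda'(v)=\lambda(v)\{\lambda(v)-v\}$ lies in $(0,1)$ and that $\lambda(v)/v\to1$ as $v\to\infty$. Then
\[
\bar c=\mu+\gamma\sigma\lambda(v),\qquad
\bar c'=\gamma\lambda'(v)\in(0,1),\qquad
\bar c''=\frac{\gamma\lambda''(v)}{\sigma},\qquad
h=\frac{\sigma}{\lambda(v)}.
\]
The difference $\theta-\bar c(\theta)$ is negative at $\mu$ and tends to infinity, so $\theta^*$ exists and exceeds $\mu$. Condition \eqref{eq:regular} thus follows if $\lambda''(v)<\lambda(v')\lambda'(v)$ for all $v,v'\geq0$. The function $\lambda(v)-v$ is decreasing and $\lambda$ is increasing. Consequently
\[
\lambda''(v)=\lambda'(v)\{\lambda(v)-v\}+\lambda(v)\{\lambda'(v)-1\}
<\lambda'(v)\lambda(0)\leq\lambda'(v)\lambda(v').
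\]

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{2pt}}
\item Attar, A., T. Mariotti and F. Salani\'e (2019). On competitive nonlinear pricing. \emph{Theoretical Economics} 14, 297--343.
\item Attar, A., T. Mariotti and F. Salani\'e (2020). The social costs of side trading. \emph{Economic Journal} 130, 1608--1622.
\item Attar, A., T. Mariotti and F. Salani\'e (2021). Entry-proofness and discriminatory pricing under adverse selection. \emph{American Economic Review} 111, 2623--2659, with Online Appendix.
\item Attar, A., T. Mariotti and F. Salani\'e (2022). Competitive nonlinear pricing under adverse selection. TSE Working Paper 1201.
\item Biais, B., D. Martimort and J.-C. Rochet (2000). Competing mechanisms in a common value environment. \emph{Econometrica} 68, 799--837.
\item Cai, Y., N. R. Devanur and S. M. Weinberg (2016). A duality based unified approach to Bayesian mechanism design. \emph{Proceedings of the 48th ACM Symposium on Theory of Computing}, 926--939.
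\item Glosten, L. R. (1994). Is the electronic open limit order book inevitable? \emph{Journal of Finance} 49, 1127--1161.
\item Hellwig, M. F. (1988). A note on the specification of interfirm communication in insurance markets with adverse selection. \emph{Journal of Economic Theory} 46, 154--163.
\item Hendren, N. (2013). Private information and insurance rejections. \emph{Econometrica} 81, 1713--1762.
\item Jaynes, G. D. (1978). Equilibria in monopolistically competitive insurance markets. \emph{Journal of Economic Theory} 19, 394--422.
\item Mussa, M. and S. Rosen (1978). Monopoly and product quality. \emph{Journal of Economic Theory} 18, 301--317.
\item Myerson, R. B. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6, 58--73.
\end{list}

\end{document}
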